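\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Stability of self--similar blow up for semilinear wave equations\\
without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of Donninger's theorem on the nonlinear stability
of the spatially homogeneous blow up solution of
$\psi_{tt}-\Delta\psi=\psi^p$, $p=3,5,7,\dots$, under radial perturbations in
three dimensions. A change of unknown turns the linearized system into one
transport equation with a reflection term, for which Gronwall's inequality
gives the sharp decay rate.
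\end{abstract}

\section{Introduction}

\subsection{Motivation}

For an odd integer $p\geq 3$, the focusing wave equation
\begin{equation}
\label{eq_wave}
\psi_{tt}-\Delta\psi=\psi^p
\end{equation}
on $\mathbb{R}\times\mathbb{R}^3$ is solved by
$$ \psi^T(t,x)=c_0^{1/(p-1)}(T-t)^{-2/(p-1)},\qquad
c_0=\frac{2(p+1)}{(p-1)^2}. $$
The simulations of Bizo\'n, Chmaj and Tabor \cite{bizon} single out this
\emph{fundamental self--similar solution} as the typical blow up profile. In
one space dimension, Merle and Zaag \cite{merle} proved the stability of the
family that it generates under symmetries. In three dimensions, Donninger
\cite{don} showed that $\psi^T$ is stable under radial perturbations in the
backward lightcone of $(T,0)$, modulo the one mode that comes from shifting
$T$, and that perturbations decay like $T-t$ relative to $\psi^T$.

The difficult part of that theorem is the decay of the linearized flow, which
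\cite{don} takes from the two earlier papers \cite{don1}, \cite{don2}. Here we
prove the whole theorem, including the linear part, by a short direct argument.

\subsection{Overview}

In similarity coordinates the perturbation is a pair of functions
$\Phi(\tau)$ on $(0,1)$, and $t\to T-$ becomes $\tau\to\infty$. The result,
Theorem \ref{thm_main} below, says that all small data can be corrected by a
multiple of the gauge mode $\mb{g}$ so that the solution is global and decays
like $e^{-\tau}$.

The main step is to replace the pair $\Phi$ by a single function $\Psi$ on
$(-1,1)$, chosen so that the linearized system reads
\begin{equation}
\label{eq_intro}
\partial_\tau\Psi=(1-\rho)\partial_\rho\Psi+(1-b)\Psi+bR\Psi,
\qquad Rf(\rho):=f(-\rho),\qquad b:=\frac{p+1}{p-1}.
\end{equation}
The transport term is solved by a dilation, which damps second derivatives by
$e^{-2\tau}$. The reflection $R$ is an isometry, so the last term contributes
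at most $b$ to the growth rate. Second derivatives therefore decay at the rate
$-2+(1-b)+b=-1$, which is the sharp one. This leaves the two numbers
$\Psi(\tau,0)$ and $\partial_\rho\Psi(\tau,0)$, and they solve a triangular
pair of ordinary differential equations. One contraction argument then handles
the nonlinearity.

\subsection{Relation to earlier work}

The linear theory in \cite{don1}, \cite{don2} constructs the semigroup by the
Lumer--Phillips theorem, determines eigenvalues through special functions, and
splits off the leading modes by spectral projections. The later proofs of
Donninger and Sch\"orkhuber \cite{ds1}, \cite{ds2} and Ostermann
\cite{ostermann} also rest on spectral analysis. They solve a hypergeometric
eigenvalue problem and pass to semigroup bounds by resolvent estimates and the
Gearhart--Pr\"uss theorem, with an $\varepsilon$--loss in the rate. We need none
of these steps. Apart from basic properties of Sobolev spaces on an interval,
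we quote two general textbook facts, the bounded perturbation theorem and the
regularity of mild solutions. Both are stated where they are used. The proof
works in $H^{2k}$ for every $k\geq 2$, whereas \cite{don} takes $k$
sufficiently large.

The later papers go beyond \cite{don} in other directions, which we do not
pursue. They vary $T$ instead of correcting the data and need fewer
derivatives, and \cite{ostermann} covers all dimensions without symmetry.
Kadar and Li \cite{kadar} have recently proved stability of the blow up surface
itself at high regularity. Our reduction depends on the spatial homogeneity of
$\psi^T$ and on radial symmetry in three dimensions.

Several ingredients are borrowed. The gain of decay under differentiation is
the key observation of \cite{don2}. The fixed point argument is the
Lyapunov--Perron method, as in \cite{don}. Half--waves have been used for the
free equation in similarity coordinates in \cite{biernat}. Removing a potential
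by dividing by a positive solution is classical, and the first--order form of
the resulting damped equation is familiar from Kac's model of the telegraph
equation \cite{kac}, see \cite{garra} for the Euler--Poisson--Darboux case. To
our knowledge, the reduction to Eq.~(\ref{eq_intro}) has not been applied to
this stability problem before.

\subsection{Notation}

We fix an odd integer $p\geq 3$ and an integer $k\geq 2$. Implied constants in
$\lesssim$ and $\simeq$ depend only on $p$ and $k$. With $b$ as in
Eq.~(\ref{eq_intro}),
$$ b>1,\qquad \frac{2}{p-1}=b-1,\qquad pc_0=b(b+1). $$
All functions are complex--valued. Following \cite{don}, let
$\mc{H}:=L^2(0,1)^2$ and
$$ \mc{H}^{2k}:=\{\mb{u}=(u_1,u_2)\in H^{2k}(0,1)^2:
u_1^{(2j)}(0)=u_2^{(2j+1)}(0)=0 \mbox{ for } 0\leq j<k\}, $$
with
$\|\mb{u}\|_{\mc{H}^{2k}}^2:=\|\mb{u}\|_{\mc{H}}^2+\|\mb{u}^{(2k)}\|_{\mc{H}}^2$.
Our working space is
$$ X:=H^{2k}(-1,1),\qquad \|f\|:=\|f\|_{L^2}+\|f^{(2k)}\|_{L^2}. $$
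This norm is equivalent to the usual one, $X$ embeds into $C^2[-1,1]$, and
$\|fh\|\lesssim\|f\|\|h\|$. Numbers are identified with constant functions in
$X$.

\section{The equations}

\subsection{The system in similarity coordinates}

We recall the problem in the form given in \cite{don}. Write a radial solution
of Eq.~(\ref{eq_wave}) as $\psi=\psi^T+\tilde\phi/r$ and put
$$ \tau:=-\log(T-t),\qquad \rho:=\frac{r}{T-t}\in(0,1),\qquad
\Phi(\tau)(\rho):=(T-t)^{2/(p-1)}(\tilde\phi_t,\tilde\phi_r)(t,r). $$
Then
\begin{equation}
\label{eq_system}
\frac{d}{d\tau}\Phi(\tau)=\left(L-\frac{2}{p-1}\right)\Phi(\tau)+N(\Phi(\tau)),
\end{equation}
where
$$ L\mb{u}(\rho):=\begin{pmatrix}
u_2'(\rho)-\rho u_1'(\rho)+pc_0\int_0^\rho u_2\\
u_1'(\rho)-\rho u_2'(\rho)\end{pmatrix},\qquad
N(\mb{u})(\rho):=\begin{pmatrix}
\rho F\big(\frac1\rho\int_0^\rho u_2\big)\\ 0\end{pmatrix}, $$
and $F(z):=\sum_{j=2}^p\binom{p}{j}c_0^{(p-j)/(p-1)}z^j$.
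In \cite{don}, $L$ is the closure in $\mc{H}$ of this expression on $C^1$
pairs with $u_1(0)=0$. Every element of $\mc{H}^{2k}$ is such a pair, so the
closure plays no role here. The part of $L$ in $\mc{H}^{2k}$ has the domain
$$ \mc{D}(L_{\mc{H}^{2k}})=\{\mb{u}\in\mc{H}^{2k}:L\mb{u}\in\mc{H}^{2k}\}. $$
The \emph{gauge mode} $\mb{g}$ is the normalized multiple of $(b\rho,1)$. It is
an eigenfunction of $L-\frac{2}{p-1}$ with eigenvalue $1$.

By a global \emph{$\mc{H}^{2k}$--solution} we mean a function
$\Phi\in C([0,\infty),\mc{H}^{2k})$ which, at every $\tau>0$, is differentiable
in $\mc{H}^{2k}$ and satisfies Eq.~(\ref{eq_system}). Continuity at $\tau=0$ is
the sense in which the data are attained, as in the uniqueness proof of
\cite{don}.

\subsection{Reduction to a scalar equation}

Given $\mb{u}\in\mc{H}$, extend $u_1$ to an odd and $u_2$ to an even function
on $(-1,1)$, and define
$$ J\mb{u}(\rho):=u_1(\rho)+u_2(\rho)-b\int_0^\rho u_2. $$
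The motivation is as follows. The linearized equation is
$\tilde\phi_{tt}-\tilde\phi_{rr}=b(b+1)(T-t)^{-2}\tilde\phi$, and $(T-t)^{-b}$
solves it. Hence $\zeta:=(T-t)^b\tilde\phi$ satisfies
$\zeta_{tt}-\zeta_{rr}+\frac{2b}{T-t}\zeta_t=0$, which has no potential, and
$(T-t)J\Phi$ is the half--wave $\zeta_t+\zeta_r$.

On the scalar side we set
$$ Af:=(1-\rho)f'+(1-b)f+bRf,\qquad
\mc{D}(A):=\{f\in X:(1-\rho)f'\in X\}, $$
$$ G(f)(\rho):=\rho F(Mf(\rho)),\qquad
Mf(\rho):=\frac12\int_{-1}^1f(s\rho)ds. $$

\begin{lemma}
\label{lem_J}
$J$ restricts to an isomorphism of $\mc{H}^{2k}$ onto $X$ which maps
$\mc{D}(L_{\mc{H}^{2k}})$ onto $\mc{D}(A)$ and $\mb{g}$ to a nonzero constant.
Moreover,
$$ J\left(L-\frac{2}{p-1}\right)\mb{u}=AJ\mb{u}
\quad\mbox{for }\mb{u}\in\mc{D}(L_{\mc{H}^{2k}}),\qquad
JN(\mb{u})=G(J\mb{u})\quad\mbox{for }\mb{u}\in\mc{H}^{2k}. $$
\end{lemma}

\begin{proof}
Put $f:=J\mb{u}$ and $w(\rho):=\int_0^\rho u_2$. The even part of $f$ is $u_2$
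and its odd part is $v:=u_1-bw$. From these we recover $u_2$, then $w$, then
$u_1$, so $J:\mc{H}\to L^2(-1,1)$ is bijective. The boundary conditions in
$\mc{H}^{2k}$ say precisely that the derivatives of order less than $2k$ of the
extensions have no jump at $0$, i.e., that the extensions lie in $X$. Thus
$J:\mc{H}^{2k}\to X$ is an isomorphism. Also, $J(b\rho,1)=1$.

Let $\mb{u}\in\mc{H}^{2k}$ and $\mb{h}:=(L+1-b)\mb{u}$. The formula for $L$
respects parity and so holds on all of $(-1,1)$. Since $u_1(0)=0$,
\begin{align*}
h_1&=u_2'-\rho u_1'+(1-b)u_1+b(b+1)w,\\
h_2&=u_1'-\rho u_2'+(1-b)u_2,\\
\textstyle\int_0^\rho h_2&=u_1-\rho u_2+(2-b)w.
\end{align*}
Using $v'=u_1'-bu_2$ we find
$$ h_1-b\int_0^\rho h_2=u_2'-\rho v'+(1-2b)v,\qquad h_2=v'-\rho u_2'+u_2. $$
We add these identities and use $f=u_2+v$ and $2v=f-Rf$ to get
$$ J\mb{h}=(1-\rho)f'+f-b(f-Rf). $$
This is the formula for $A$. It also shows that $\mb{h}\in\mc{H}^{2k}$ if and
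only if $(1-\rho)f'\in X$. Finally, $w(\rho)/\rho=Mf(\rho)$ is even, whence
$JN(\mb{u})=G(f)$.
\end{proof}

Consequently, with $\Psi:=J\Phi$, Eq.~(\ref{eq_system}) is equivalent to
\begin{equation}
\label{eq_scalar}
\frac{d}{d\tau}\Psi(\tau)=A\Psi(\tau)+G(\Psi(\tau)).
\end{equation}

\subsection{The nonlinear term}

\begin{lemma}
\label{lem_G}
The map $G:X\to X$ is continuously differentiable and Lipschitz on bounded
sets. Furthermore, $G(0)=0$ and
$$ \|G(f)-G(h)\|\lesssim(\|f\|+\|h\|)\|f-h\|\qquad
\mbox{if }\|f\|,\|h\|\leq1. $$
\end{lemma}

\begin{proof}
For $0<|s|\leq 1$ and $0\leq j\leq 2k$, the $j$--th derivative of
$\rho\mapsto f(s\rho)$ has $L^2$ norm at most $|s|^{j-1/2}\|f^{(j)}\|_{L^2}$.
Integration in $s$ shows that $M$ is bounded on $X$. The claims follow because
multiplication is continuous on $X$ and $F$ is a polynomial without constant or
linear term.
\end{proof}

\section{The linearized evolution}

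\subsection{Construction of the semigroup}

The affine map $\rho\mapsto1-e^{-\tau}(1-\rho)$ sends $[-1,1]$ into itself for
$\tau\geq0$, so
$$ U(\tau)f(\rho):=f\big(1-e^{-\tau}(1-\rho)\big) $$
defines a semigroup. The chain rule and a change of variables give
\begin{equation}
\label{eq_U}
\|(U(\tau)f)^{(j)}\|_{L^2}\leq e^{(\frac12-j)\tau}\|f^{(j)}\|_{L^2}
\quad(0\leq j\leq 2k),\qquad
\|(U(\tau)f)''\|_{L^\infty}\leq e^{-2\tau}\|f''\|_{L^\infty}.
\end{equation}
By these bounds and the density of polynomials, $U$ is strongly continuous on
$X$. Its generator is $f\mapsto(1-\rho)f'$ with domain $\mc{D}(A)$. Indeed,
$$ U(\tau)f-f=\int_0^\tau U(\sigma)\big((1-\rho)f'\big)d\sigma $$
holds pointwise for every $f\in X$, so $(U(\tau)f-f)/\tau$ converges in $X$ as
$\tau\to0+$ if and only if $(1-\rho)f'\in X$.

The bounded perturbation theorem (\cite{engel}, III.1.3 and III.1.7) states
that adding a bounded operator to the generator of a strongly continuous
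semigroup gives another generator with the same domain, and that the two
semigroups are related by Duhamel's formula. We apply it to
$e^{(1-b)\tau}U(\tau)$ and the perturbation $bR$. Thus $A$ generates a strongly
continuous semigroup $S$ on $X$, and
\begin{equation}
\label{eq_S}
S(\tau)f=e^{(1-b)\tau}U(\tau)f
+b\int_0^\tau e^{(1-b)(\tau-\sigma)}U(\tau-\sigma)RS(\sigma)f\,d\sigma.
\end{equation}
Since $A1=1$, we have $S(\tau)1=e^\tau$.

\subsection{Decay modulo constants}

\begin{proposition}
\label{prop_lin}
There is a bounded linear functional $\ell$ on $X$ such that
$Q(\tau)f:=S(\tau)f-e^\tau\ell(f)$ satisfies
$$ \|Q(\tau)f\|\lesssim e^{-\tau}\|f\| $$
for all $f\in X$ and $\tau\geq0$.
\end{proposition}

\begin{proof}
Consider the seminorm $[f]:=\|f''\|_{L^\infty}+\|f^{(2k)}\|_{L^2}$. By Taylor's
formula and Sobolev embedding,
\begin{equation}
\label{eq_norm}
\|f\|\simeq|f(0)|+|f'(0)|+[f].
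\end{equation}
We have $[Rf]=[f]$, and Eq.~(\ref{eq_U}) gives $[U(\tau)f]\leq e^{-2\tau}[f]$
because $k\geq2$. By Eq.~(\ref{eq_S}), the continuous function
$m(\tau):=e^{(1+b)\tau}[S(\tau)f]$ therefore obeys
$$ m(\tau)\leq[f]+b\int_0^\tau m(\sigma)d\sigma. $$
Gronwall's inequality yields $m(\tau)\leq e^{b\tau}[f]$, that is,
\begin{equation}
\label{eq_semi}
[S(\tau)f]\leq e^{-\tau}[f].
\end{equation}

Now let $x(\tau)$, $y(\tau)$, $z(\tau)$ be the values at $\rho=0$ of $S(\tau)f$
and of its first and second derivative. For $h\in\mc{D}(A)$,
$$ (Ah)(0)=h(0)+h'(0),\qquad (Ah)'(0)=-2bh'(0)+h''(0). $$
So if $f\in\mc{D}(A)$, then $\dot x=x+y$ and $\dot y=-2by+z$, which integrate
to
$$ y(\tau)=e^{-2b\tau}f'(0)+\int_0^\tau e^{-2b(\tau-\sigma)}z(\sigma)d\sigma,
\qquad
e^{-\tau}x(\tau)=f(0)+\int_0^\tau e^{-\sigma}y(\sigma)d\sigma. $$
By density, both formulas hold for all $f\in X$. Since
$|z(\sigma)|\leq e^{-\sigma}[f]$ by Eq.~(\ref{eq_semi}) and $2b>1$, the first
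one gives $|y(\tau)|\lesssim e^{-\tau}\|f\|$. Hence
$$ \ell(f):=f(0)+\int_0^\infty e^{-\sigma}y(\sigma)d\sigma $$
is a bounded linear functional, and the second formula gives
$$ |x(\tau)-e^\tau\ell(f)|
=\left|\int_\tau^\infty e^{\tau-\sigma}y(\sigma)d\sigma\right|
\lesssim e^{-\tau}\|f\|. $$
Subtracting a constant from $S(\tau)f$ changes neither $y(\tau)$ nor the
seminorm. Thus all three terms in Eq.~(\ref{eq_norm}), evaluated for
$Q(\tau)f$, are $\lesssim e^{-\tau}\|f\|$.
\end{proof}

\begin{remark}
The rate cannot be improved. Indeed, $A\rho^j=\mu_j\rho^j+j\rho^{j-1}$, with
$\mu_j=1-j$ for even $j$ and $\mu_j=1-j-2b$ for odd $j$, so $\mu_2=-1$ is an
eigenvalue. The numbers $\mu_j+\frac{2}{p-1}$ are the analytic eigenvalues of
$L$ in \cite{don2}. For $p=5$ we have $\mu_1=\mu_4$, and the bidiagonal form of
$A$ produces a Jordan block. An expansion in eigenfunctions, as used in
\cite{don}, must then include generalized eigenfunctions. The proof above needs
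no such distinction.
\end{remark}

\section{Global solutions of the nonlinear equation}

\begin{proposition}
\label{prop_nonlin}
Let $\delta>0$ be sufficiently small, $\|\mb{u}\|_{\mc{H}^{2k}}\leq\delta^2$
and $f:=J\mb{u}$. Then there exist $\beta\in\mathbb{C}$ and
$\Psi\in C([0,\infty),X)$ such that $\|\Psi(\tau)\|\leq\delta e^{-\tau}$ and
\begin{equation}
\label{eq_mild}
\Psi(\tau)=S(\tau)(f+\beta)+\int_0^\tau S(\tau-\sigma)G(\Psi(\sigma))d\sigma
\end{equation}
for all $\tau\geq0$.
\end{proposition}

\begin{proof}
Let $\mc{Y}$ be the Banach space of all $\Psi\in C([0,\infty),X)$ for which
$\|\Psi\|_{\mc{Y}}:=\sup_{\tau\geq0}e^\tau\|\Psi(\tau)\|$ is finite, and let
$\mc{Y}_\delta$ be its closed ball of radius $\delta\leq1$ about $0$. For
$\Psi\in\mc{Y}_\delta$ define the continuous function
$$ K(\Psi)(\tau):=Q(\tau)f+\int_0^\tau Q(\tau-\sigma)G(\Psi(\sigma))d\sigma
-\int_\tau^\infty e^{\tau-\sigma}\ell\big(G(\Psi(\sigma))\big)d\sigma. $$
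If $\Psi,\tilde\Psi\in\mc{Y}_\delta$, then
$\|G(\Psi(\sigma))-G(\tilde\Psi(\sigma))\|\lesssim
\delta e^{-2\sigma}\|\Psi-\tilde\Psi\|_{\mc{Y}}$ by Lemma \ref{lem_G}. Since
$$ \int_0^\tau e^{-(\tau-\sigma)}e^{-2\sigma}d\sigma
+\int_\tau^\infty e^{\tau-\sigma}e^{-2\sigma}d\sigma\leq e^{-\tau}, $$
Proposition \ref{prop_lin} gives
$$ \|K(\Psi)-K(\tilde\Psi)\|_{\mc{Y}}\leq C\delta\|\Psi-\tilde\Psi\|_{\mc{Y}},
\qquad \|K(0)\|_{\mc{Y}}\leq C\delta^2, $$
with $C$ depending only on $p$ and $k$. If $C\delta\leq\frac12$, then $K$ maps
$\mc{Y}_\delta$ into itself and is a contraction. Let $\Psi$ be its fixed
point. Inserting the definition of $Q$ and using $S(\tau)1=e^\tau$, we see that
$\Psi=K(\Psi)$ is Eq.~(\ref{eq_mild}) with
\[ \beta:=-\ell(f)-\int_0^\infty e^{-\sigma}\ell\big(G(\Psi(\sigma))\big)d\sigma.
\qedhere \]
\end{proof}

\section{The main theorem}

We can now prove Theorem 2 of \cite{don}, with an explicit range of $k$.

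\begin{theorem}
\label{thm_main}
Let $p\geq3$ be an odd integer, let $k\geq2$, and let $\delta>0$ be
sufficiently small. To every $\mb{u}\in\mc{D}(L_{\mc{H}^{2k}})$ with
$\|\mb{u}\|_{\mc{H}^{2k}}\leq\delta^2$ there corresponds a number
$\alpha_{\mb{u}}\in\mathbb{C}$ such that Eq.~(\ref{eq_system}) has exactly one
global $\mc{H}^{2k}$--solution with $\Phi(0)=\mb{u}+\alpha_{\mb{u}}\mb{g}$.
This solution satisfies
$$ \|\Phi(\tau)\|_{\mc{H}^{2k}}\lesssim\delta e^{-\tau}
\qquad\mbox{for all }\tau\geq0. $$
\end{theorem}

\begin{proof}
Take $\beta$ and $\Psi$ from Proposition \ref{prop_nonlin} and define
$\alpha_{\mb{u}}$ by $\alpha_{\mb{u}}J\mb{g}=\beta$. By Lemma \ref{lem_J},
$\Psi(0)=J(\mb{u}+\alpha_{\mb{u}}\mb{g})$ belongs to $\mc{D}(A)$. We use the
standard regularity theorem for semilinear equations (\cite{pazy}, Chapter 6,
Theorem 1.5): if $A$ generates a strongly continuous semigroup on a Banach
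space $X$ and $G:X\to X$ is continuously differentiable, then a continuous
solution of Duhamel's equation with initial value in $\mc{D}(A)$ takes values
in $\mc{D}(A)$, is continuously differentiable for $\tau>0$, and solves the
differential equation. By Lemma \ref{lem_G} this applies to
Eq.~(\ref{eq_mild}), so $\Psi$ solves Eq.~(\ref{eq_scalar}). Hence
$\Phi:=J^{-1}\Psi$ is a global $\mc{H}^{2k}$--solution with the stated data and
decay.

Let $\tilde\Phi$ be any global $\mc{H}^{2k}$--solution with the same data and
put $\tilde\Psi:=J\tilde\Phi$. For $\sigma>0$, Eq.~(\ref{eq_system}) shows that
$L\tilde\Phi(\sigma)\in\mc{H}^{2k}$, so $\tilde\Psi(\sigma)\in\mc{D}(A)$. The
function $\sigma\mapsto S(\tau-\sigma)\tilde\Psi(\sigma)$ is thus continuous on
$[0,\tau]$ and has the derivative $S(\tau-\sigma)G(\tilde\Psi(\sigma))$ on
$(0,\tau)$. Integrating, we find that $\tilde\Psi$ satisfies
Eq.~(\ref{eq_mild}) as well. On a compact interval $[0,\tau_0]$ both solutions
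are bounded, so by Lemma \ref{lem_G} there is a constant $C'$ with
$$ \|\Psi(\tau)-\tilde\Psi(\tau)\|\leq
C'\int_0^\tau\|\Psi(\sigma)-\tilde\Psi(\sigma)\|d\sigma,
\qquad 0\leq\tau\leq\tau_0. $$
Gronwall's inequality gives $\tilde\Psi=\Psi$.
\end{proof}

\end{document}
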